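\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{obs}[defi]{Observation}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prob}[defi]{Problem}
\newcommand{\eps}{\varepsilon}

\title{Circular flow numbers of $r$-edge-connected $r$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $(2+\eps)$-flow problem asks how small the circular flow number of an $r$-edge-connected graph must be. Jafari [arXiv:2610.07034] recently found the edge-connectivity that forces a circular $(2+\frac1p)$-flow for $p\ge5$. Naserasr [arXiv:2611.08862] pointed out that this leaves open the best bound for a given edge-connectivity. For odd $r$, this bound lies between $2+\frac{4}{r-1}$ and $2+\frac{4}{r-2}$.

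We show that the upper value is asymptotically the right one. For every odd $r\ge3$, we construct a simple $r$-edge-connected $r$-regular graph with circular flow number at least $2+4/(r-2+27r^{-1/3})$.

As a consequence, the least edge-connectivity that forces a circular $(2+\eps)$-flow is exactly $2\lceil \frac2\eps+\frac12\rceil$ whenever $1/\eps$ avoids an explicit set of density zero. For every positive integer $a$, this solves the problem for circular $(2+\frac at)$-flows and all large integers $t$.
\end{abstract}

{\bf Keywords:} circular flows, edge-connectivity, regular graphs, $r$-graphs, modulo orientations

\section{Introduction and motivation}

All graphs in this paper are finite and loopless. Parallel edges are allowed unless the graph is called \emph{simple}. Let $\varphi\ge2$ be a real number. A \emph{circular $\varphi$-flow} of a graph $G$ consists of an orientation of $G$ and a function $g\colon E(G)\to[1,\varphi-1]$ such that inflow equals outflow at every vertex. The \emph{circular flow number} $\phi(G)$ of a bridgeless graph $G$ is the least $\varphi$ for which $G$ has such a flow \cite{GTZ}.

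Let $\Phi(r)$ be the supremum of $\phi(G)$ over all $r$-edge-connected graphs $G$. The $(2+\eps)$-Flow Conjecture of Goddyn and Seymour states that $\Phi(r)$ tends to $2$. This is now known, by the work of Thomassen \cite{Thomassen} and of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}, who proved $\Phi(6p)\le 2+\frac1p$. Hence, for every $\eps>0$ there is a least integer $\lambda(\eps)$ such that all $\lambda(\eps)$-edge-connected graphs have a circular $(2+\eps)$-flow. The quantitative form of the conjecture is the following problem.

\begin{prob}\label{prob:main}
Determine $\Phi(r)$ and $\lambda(\eps)$.
\end{prob}

Seymour \cite{Seymour} proved $\Phi(2)\le6$. Tutte's $5$-Flow and $3$-Flow Conjectures say that $\Phi(2)=5$ and $\Phi(4)=3$. For odd $r$, the complete graph $K_{r+1}$ has circular flow number $2+\frac4{r-1}$. Jaeger \cite{Jaeger84} conjectured that $\Phi(4p)=2+\frac1p$, which would make $K_{4p+2}$ extremal. Han, Li, Wu and Zhang \cite{HLWZ} disproved this for $p\ge3$, and they showed that $\Phi(4p+1)>2+\frac1p$ for $p\ge5$.

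Recently, Jafari \cite{Jafari} proved that $q$ edge-disjoint spanning trees suffice to prescribe all outdegrees modulo $q$. Together with \cite{HLWZ}, this gives $\lambda(\frac1p)=4p+2$ for $p\ge5$; see also Naserasr \cite{Naserasr}. As noted in Section~7.1 of \cite{Naserasr}, these thresholds do not determine $\Phi$.

To describe the remaining gap, let $r\ge3$ be odd. Standard reductions turn Jafari's theorem into the bound $\Phi(r)\le\Phi(r-1)\le2+\frac4{r-2}$, see Theorem~\ref{theo:upper}. Thus, we can write
\[
\Phi(r)=2+\frac{4}{r-2+\theta_r}\qquad\text{with }0\le\theta_r\le1 .
\]
Complete graphs correspond to $\theta_r=1$, and the theorem of \cite{HLWZ} says that $\theta_{4p+1}<1$ for $p\ge5$. We show that $\theta_r$ tends to $0$. More precisely, Section~\ref{sec:construction} is devoted to the following statement.

\begin{theo}\label{theo:main}
For every odd $r\ge3$, there is a simple $r$-edge-connected $r$-regular graph that has no circular $\varphi$-flow for
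\[
\varphi=2+\frac{4}{r-2+27r^{-1/3}} .
\]
\end{theo}

Combined with the upper bound, this determines $\Phi$ up to and including the second-order term.

\begin{cor}\label{cor:Phi}
For odd $r\to\infty$, both $\Phi(r-1)$ and $\Phi(r)$ are equal to $2+\frac4r+\frac8{r^2}+O(r^{-7/3})$.
\end{cor}

Since $\lambda(\eps)$ is an integer, the error term usually has no effect on it. Let $\gamma(\eps)\in(0,2]$ be the difference between $4/\eps$ and the largest odd integer smaller than $4/\eps$. In Section~\ref{sec:threshold} we deduce the following exact result.

\begin{theo}\label{theo:threshold}
If $\gamma(\eps)\ge18\eps^{1/3}$, then $\lambda(\eps)=2\lceil\frac2\eps+\frac12\rceil$. In particular, for all positive integers $a$ and $t$ with $t\ge 5832a^4$,
\[
\lambda\Big(\frac at\Big)=2\Big\lceil\frac{2t}{a}+\frac12\Big\rceil .
\]
\end{theo}

The excluded values of $4/\eps$ lie in intervals of length $O(r^{-1/3})$ to the right of the odd integers $r$. They form a set of density zero.

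Our construction resembles the scheme by which Ma, Mattiolo, Steffen and Wolf \cite{MMSW} obtained $r$-edge-connected $r$-regular graphs without $r-2$ disjoint perfect matchings. They give the edges of the Petersen graph suitable multiplicities and join two copies of the result. This yields a gadget whose edges of attachment all count towards the edge-connectivity but cannot all be used. Copies of the gadget are then placed around a central vertex, and a parity argument gives the contradiction.

We work with flows, and with a complete graph in place of the Petersen graph. The use of bisections of a complete graph, of edges of attachment that come in pairs, and of an odd wheel is due to \cite{HLWZ}, which is the closest earlier work. There, the degrees of a complete graph are raised by adding disjoint triangles, and a bisection can cut two thirds of the added edges. The new ingredient here is a choice of multiplicities under which all bisections still cut equally many edges, while there is room to put all added edges into one large clique. A bisection cuts little more than half of that clique.

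We have not optimized the constants, and Theorem~\ref{theo:main} improves on $K_{r+1}$ only for $r>27^3$. We do not determine $\Phi(r)$ exactly for any fixed $r$, nor $\lambda(\eps)$ on the exceptional set. For large $r$, both would follow from a positive answer to the next question.

\begin{prob}
Is $\theta_r=0$ for all sufficiently large odd $r$?
\end{prob}

Small values of $r$ are expected to behave differently, since Tutte's conjectures give $\theta_3=\frac13$ and $\theta_5=1$.

\section{Basic definitions and results}

Let $G$ be a graph and $X\subseteq V(G)$. We write $d_G(v)$ for the degree of a vertex $v$, $G[X]$ for the subgraph induced by $X$, and $\partial_G(X)$ for the set of edges with exactly one end in $X$. The graph $G$ is \emph{$r$-edge-connected} if $|\partial_G(X)|\ge r$ whenever $\emptyset\ne X\ne V(G)$. In particular, this holds if $G$ has only one vertex.

It is convenient to measure a flow by its deviation from the middle of the allowed interval. Fix an orientation of $G$ and let $f\colon E(G)\to\mathbb R$. An edge $e$ directed from $u$ to $v$ \emph{carries} the amount $f(e)$ from $u$ to $v$, and the amount $-f(e)$ from $v$ to $u$. Reversing $e$ and negating $f(e)$ changes neither amount, so the orientation is immaterial. Let $\partial f(X)$ be the total amount carried out of $X$ by the edges of $\partial_G(X)$. Then $\partial f(X)=\sum_{v\in X}\partial f(v)$, where $\partial f(v)=\partial f(\{v\})$.

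\begin{defi}
Let $\rho>1$. A \emph{$\rho$-load} of $G$ is a function $f\colon E(G)\to[-1,1]$ such that, for every vertex $v$, the number $\partial f(v)/\rho$ is an integer of the same parity as $d_G(v)$.
\end{defi}

If $f$ is a $\rho$-load, then so is $-f$. The next lemma is a form of the correspondence between flows and balanced valuations \cite{Jaeger76}. We include the short proof.

\begin{lem}\label{lem:load}
Let $\rho>1$ and $\varphi=2+\frac{2}{\rho-1}$. A graph has a circular $\varphi$-flow if and only if it has a $\rho$-load.
\end{lem}

\begin{proof}
Note that $\rho=\varphi/(\varphi-2)$. For a fixed orientation, the equation $g=\frac\varphi2-\frac{\varphi-2}2f$ defines a bijection between functions $f$ with values in $[-1,1]$ and functions $g$ with values in $[1,\varphi-1]$. For every vertex $v$ we have
\[
\partial g(v)=\frac\varphi2\Big(d^+(v)-d^-(v)-\frac{\partial f(v)}{\rho}\Big).
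\]
Hence, if $g$ is a flow, then $f$ is a $\rho$-load. Conversely, if $f$ is a $\rho$-load, then $g/\varphi$ takes values in $[0,1]$ and $\partial(g/\varphi)$ is integral. By the integrality theorem for network flows, there is a function $h\colon E(G)\to\{0,1\}$ with $\partial h=\partial(g/\varphi)$. Then $g-\varphi h$ is a flow with all absolute values in $[1,\varphi-1]$. It remains to reverse the edges on which it is negative.
\end{proof}

The obstruction behind our construction is the following.

\begin{obs}\label{obs:half}
Let $f$ be a $\rho$-load of $G$, and let $U$ be a set of vertices of odd degree with $|U|$ even. Then $\partial f(U)\in2\rho\mathbb Z$. If $\partial f(U)=0$, then there is a set $S\subseteq U$ with $|S|=|U|/2$ and $\partial f(S)\ge\rho|U|/2$.
\end{obs}

\begin{proof}
For each $v\in U$, the value $\partial f(v)$ is an odd multiple of $\rho$. This gives the first statement. Let $S$ consist of $|U|/2$ vertices of $U$ with the largest values. Either all values on $S$ are at least $\rho$, or all values on $U\setminus S$ are at most $-\rho$. Since $\partial f(S)=-\partial f(U\setminus S)$, the bound holds in both cases.
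\end{proof}

To \emph{lift} two edges $vx$ and $vy$ at $v$ means to delete them and, if $x\ne y$, to add a new edge $xy$. This keeps the parity of every degree. If the new graph has a circular $\varphi$-flow, then so does the original one: we route the flow on $xy$ through $v$ or, if $x=y$, send one unit around the two deleted edges.

We need the following three known results.

\begin{theo}[Mader \cite{Mader}, see also \cite{Frank}]\label{theo:Mader}
Let $v$ be a vertex of a $2$-edge-connected graph $G$. If $d_G(v)\ge4$, then two edges can be lifted at $v$ without decreasing the maximum number of edge-disjoint paths between any two vertices other than $v$. If $d_G(v)$ is even, then all edges at $v$ can be lifted in pairs with the same conclusion.
\end{theo}

\begin{lem}[\cite{MMSW}, Lemma 4.3]\label{lem:replace}
Let $G$ and $G'$ be disjoint $r$-edge-connected $r$-regular graphs. Delete one vertex from each, and restore $r$-regularity by adding $r$ edges between the two remaining parts. The resulting graph is $r$-edge-connected.
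\end{lem}

\begin{theo}[Jafari \cite{Jafari}]\label{theo:Jafari}
Let $q\ge3$ be an integer and let $G$ have $q$ edge-disjoint spanning trees. If $\beta\colon V(G)\to\mathbb Z$ satisfies $\sum_v\beta(v)\equiv|E(G)|\pmod q$, then $G$ has an orientation with $d^+(v)\equiv\beta(v)\pmod q$ for every vertex $v$.
\end{theo}

Theorem~\ref{theo:Jafari} is used only in Section~\ref{sec:threshold}.

\section{Proof of Theorem \ref{theo:main}}\label{sec:construction}

Throughout this section, let
\[
r=2k+1,\qquad \eta=27r^{-1/3},\qquad \rho=\frac{r+\eta}{2}.
\]
By Lemma~\ref{lem:load}, we have to find a simple $r$-edge-connected $r$-regular graph without a $\rho$-load.

If $K_{r+1}$ has a $\rho$-load, then Observation~\ref{obs:half} gives $\rho(k+1)\le(k+1)^2$, that is, $\eta\le1$. Hence, $K_{r+1}$ is the required graph if $r<1000$. From now on, we assume $r>1000$.

We first build a graph $H_r$ in which all bisections are small. Two copies of $H_r$ form a gadget $Q_r$, and copies of $Q_r$ replace the rim edges of a wheel to give a graph $G_r$. In the last step, $G_r$ is made regular and simple.

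\subsection{The graph $H_r$}

We use the following integers.
\begin{itemize}
\item $x=\lceil(2r)^{1/3}\rceil$.
\item $\sigma$ is the odd element of $\{k-1,k\}$, and $s=r-2\sigma\in\{1,3\}$.
\item $n$ is the least even integer with $nx\ge\sigma$, and $t=nx-\sigma$.
\item $j$ is the least odd positive integer with $j(j-1)\ge sn$.
\end{itemize}
Note that $t$ is odd and $0<t<2x$. Since $r>1000$, we have $13\le x\le1.36\,r^{1/3}$.

\begin{obs}\label{obs:numbers}
We have $n\ge2x$, $j\le x+1$ and $(s+\eta)n\ge j^2+23$.
\end{obs}

\begin{proof}
Since $x\ge13$, we have $r>(x-1)^3/2\ge4x^2+3$. Thus, $nx\ge\sigma\ge(r-3)/2\ge2x^2$, which is the first statement.

Next, $n<\frac r{2x}+2\le\frac{x^2}4+2$, and so $sn\le3n\le x(x-1)$. One of $x$ and $x+1$ is odd, and hence $j\le x+1$.

By the minimality of $j$, we have $(j-2)(j-3)<sn$. Therefore,
\[
j^2+23-sn<5j+17\le5x+22\le7x .
\]
On the other hand, $14x^2\le26r^{2/3}\le\eta(r-3)$, and so $\eta n\ge\eta\frac{r-3}{2x}\ge7x$.
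\end{proof}

Let $V$ be a set of $n$ vertices. Give weight $w(v)=x-1$ to $t$ of them and weight $w(v)=x$ to the others, so that the total weight is $\sigma$. Let $B$ be the graph on $V$ in which any two distinct vertices $u$ and $v$ are joined by $w(u)+w(v)$ parallel edges. Then $d_B(v)=\sigma+(n-2)w(v)$, and hence
\[
r-d_B(v)=
\begin{cases}
s+2x-t & \text{if } w(v)=x,\\
s+2x-t+n-2 & \text{if } w(v)=x-1.
\end{cases}
\]
These numbers are positive and even, and their sum is $nr-2(n-1)\sigma=sn+2\sigma$.

At least $x+1$ vertices satisfy $r-d_B(v)\ge x$. Indeed, if $t\le x$, then all vertices do, and if $t\ge x+1$, then the $t$ vertices of weight $x-1$ do. Choose $j$ such vertices. The graph $H_r$ is obtained from $B$ by adding one further edge between any two chosen vertices.

\begin{lem}\label{lem:H}
The graph $H=H_r$ has the following properties.\\
(i) Every degree is odd and at most $r$, and $\sum_{v\in V}(r-d_H(v))\le2k$.\\
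(ii) Every degree is at least $k+1$, and $|\partial_H(S)|\ge r$ if $2\le|S|\le n-2$.\\
(iii) If $|S|=n/2$, then $|\partial_H(S)|\le\frac{\rho n}{2}-6$.
\end{lem}

\begin{proof}
$(i)$. The degree of each chosen vertex increases by $j-1$, which is even and at most $x$. The sum equals $sn+2\sigma-j(j-1)\le2\sigma\le2k$.

$(ii)$. For every $S\subseteq V$ we have $|\partial_H(S)|\ge2(x-1)|S|(n-|S|)$. Since $x\ge13$ and $n\ge26$,
\[
2(x-1)(n-2)\ge2\Big(\frac{12}{13}\Big)^2nx\ge\frac53(k-1)\ge k+1 .
\]
Both statements follow, because $|S|(n-|S|)\ge2(n-2)$ if $2\le|S|\le n-2$.

$(iii)$. Every vertex is separated from exactly $n/2$ vertices, and so $|\partial_B(S)|=\sigma n/2$. Since $j$ is odd, at most $(j^2-1)/4$ of the added edges are cut. By Observation~\ref{obs:numbers} and $\rho=\sigma+\frac{s+\eta}2$, we obtain
\[
|\partial_H(S)|\le\frac{\sigma n}2+\frac{(s+\eta)n-24}{4}=\frac{\rho n}2-6 .\qedhere
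\]
\end{proof}

We fix a function $p\colon V\to\mathbb Z_{\ge0}$ such that
\begin{equation}\label{eq:p}
\sum_{v\in V}p(v)=k+1\qquad\text{and}\qquad r-d_{H_r}(v)\le2p(v)\le d_{H_r}(v)\quad\text{for all }v\in V.
\end{equation}
To see that it exists, start with $p(v)=(r-d_{H_r}(v))/2$. By Lemma~\ref{lem:H}, these values are nonnegative integers that satisfy the inequalities, and their sum is at most $k$. Since $\sum_v\lfloor d_{H_r}(v)/2\rfloor\ge nk/2\ge k+1$, they can be increased until the sum is $k+1$.

Let a graph $G$ contain a copy $H$ of $H_r$ as an induced subgraph. We say that $H$ is \emph{attached by $(L,R)$} if $\partial_G(V(H))$ is the disjoint union of $L$ and $R$, and every $v\in V(H)$ is incident with exactly $p(v)$ edges of $L$ and exactly $p(v)$ edges of $R$. In this case $|L|=|R|=k+1$, and every vertex of $H$ has odd degree at least $r$ in $G$.

\begin{lem}\label{lem:through}
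Let $H$ be attached by $(L,R)$ in $G$, and let $f$ be a $\rho$-load of $G$. Let $a$ be the total amount carried into $V(H)$ by $L$. If $\partial f(V(H))=0$, then $|a|\le k-5$.
\end{lem}

\begin{proof}
Since $f$ may be replaced by $-f$, it suffices to show $a\le k-5$. By Observation~\ref{obs:half}, there is a set $S\subseteq V(H)$ with $|S|=n/2$ and $\partial f(S)\ge\rho n/2$. Let $P=\sum_{v\in S}p(v)$.

The edges of $R$ carry at most $P$ out of $S$. Exactly $k+1-P$ edges of $L$ have no end in $S$, and so the edges of $L$ carry at least $a-(k+1-P)$ into $S$. Thus, $L\cup R$ carries at most $k+1-a$ out of $S$. Lemma~\ref{lem:H}\,$(iii)$ now gives
\[
\frac{\rho n}2\le\partial f(S)\le\frac{\rho n}2-6+k+1-a .\qedhere
\]
\end{proof}

\subsection{The graph $Q_r$}

Lemma~\ref{lem:through} says nothing about a copy of $H_r$ that absorbs or emits the amount $2\rho$. We deal with this possibility by using two copies.

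Let $H^1$ and $H^2$ be disjoint copies of $H_r$. The graph $Q_r$ is obtained by joining the two copies of $v$ by $p(v)$ parallel edges, for every $v\in V$. Let $R$ be the set of these $k+1$ edges.

To \emph{insert $Q_r$ between} two further vertices $z_1$ and $z_2$ means to add two sets $L^1$ and $L^2$ of $k+1$ edges each, as follows. For $i\in\{1,2\}$, the set $L^i$ consists of $k-1$ edges between $H^i$ and $z_i$ and two edges between $H^i$ and $z_{3-i}$. Their ends in $H^i$ are chosen such that each vertex $v$ of $H^i$ is incident with $p(v)$ of them. Thus, $H^i$ is attached by $(L^i,R)$, and each of $z_1$ and $z_2$ is joined to $Q_r$ by $k+1$ edges.

\begin{lem}\label{lem:Q}
Let $G$ be a graph in which $Q_r$ is inserted between $z_1$ and $z_2$, and let $f$ be a $\rho$-load of $G$. For $i\in\{1,2\}$, the total amount carried from $z_i$ into $V(Q_r)$ has absolute value at most $k-1$. Moreover, $\partial f(V(Q_r))=0$.
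\end{lem}

\begin{proof}
Let $a_i$ and $b_i$ be the amounts carried into $V(H^i)$ from $z_i$ and from $z_{3-i}$, respectively. Let $m$ be the amount carried by $R$ from $V(H^1)$ to $V(H^2)$. Then $|a_i|\le k-1$, $|b_i|\le2$ and $|m|\le k+1$. By Observation~\ref{obs:half}, both
\[
\partial f(V(H^1))=m-a_1-b_1\qquad\text{and}\qquad\partial f(V(H^2))=-m-a_2-b_2
\]
are multiples of $2\rho$. Recall that $2\rho>2k+1$.

By symmetry, and since $f$ may be replaced by $-f$, the first statement follows once we show $a_1+b_2\le k-1$. Suppose that $a_1+b_2>k-1$. Then $a_1>k-3$ and $b_2>0$.

We have $a_1+b_1>k-5$. Hence $\partial f(V(H^1))<6$, and $\partial f(V(H^1))\ne0$ by Lemma~\ref{lem:through}. It follows that $\partial f(V(H^1))\le-2\rho$, and so
\[
-m\ge2\rho-a_1-b_1>k .
\]
Together with $b_2>0$, this implies
\[
-1<-m-a_2-b_2<2k .
\]
Therefore, $\partial f(V(H^2))=0$. But then $L^2$ carries $a_2+b_2=-m>k$ into $V(H^2)$, which contradicts Lemma~\ref{lem:through}.

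Finally, $\partial f(V(Q_r))$ is a multiple of $2\rho$ of absolute value at most $2k-2$, and hence it is $0$.
\end{proof}

\subsection{The graph $G_r$}

Start with a star with center $u$ and leaves $z_1,\dots,z_r$, where indices are taken modulo $r$. The graph $G_r$ is obtained by inserting a new copy $Q^i$ of $Q_r$ between $z_i$ and $z_{i+1}$, for every $i\in\{1,\dots,r\}$. The vertex $u$ has degree $r$ and each $z_i$ has degree $r+2$. Hence, all degrees of $G_r$ are odd and at least $r$.

\begin{lem}\label{lem:connectivity}
The graph $G_r$ is $r$-edge-connected.
\end{lem}

\begin{proof}
Suppose not. Choose a set $X$ with $\emptyset\ne X\ne V(G_r)$ and $|\partial_{G_r}(X)|<r$ that splits as few copies of $H_r$ as possible.

Assume first that $X$ splits a copy $H$. By Lemma~\ref{lem:H}\,$(ii)$, and after taking the complement of $X$ if necessary, $X\cap V(H)$ consists of one vertex $v$. We have $X\ne\{v\}$, since $d_{G_r}(v)\ge r$. Removing $v$ from $X$ removes $d_H(v)$ edges from the cut and adds at most $2p(v)$. By \eqref{eq:p}, the set $X\setminus\{v\}$ contradicts the choice of $X$. Hence, no copy of $H_r$ is split.

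{\bf Case 1}. $X$ contains some but not all of $z_1,\dots,z_r$.

There are at least two indices $i$ such that $X$ separates $z_i$ from $z_{i+1}$. If $X$ separates the two copies of $H_r$ in such a $Q^i$, then the $k+1$ edges between them are cut. Otherwise, the $k+1$ edges joining $Q^i$ to one of $z_i$ and $z_{i+1}$ are cut. Thus, $|\partial_{G_r}(X)|\ge2k+2$, a contradiction.

{\bf Case 2}. $X$ contains all or none of $z_1,\dots,z_r$.

We may assume that it contains none of them. If $u\in X$, then the $r$ edges at $u$ are cut. Otherwise, $X$ contains one or both copies of $H_r$ in some $Q^i$. In either situation, $2k+2$ edges incident with $Q^i$ are cut. This is again a contradiction.
\end{proof}

\begin{theo}\label{theo:G}
The graph $G_r$ has no $\rho$-load.
\end{theo}

\begin{proof}
Suppose that $f$ is a $\rho$-load of $G_r$. Each $\partial f(z_i)$ is an odd multiple of $\rho$. Since $r$ is odd, there is an index $i$ such that $\partial f(z_i)$ and $\partial f(z_{i+1})$ have the same sign. Let $X=\{z_i,z_{i+1}\}\cup V(Q^i)$. By Lemma~\ref{lem:Q}, we have $\partial f(V(Q^i))=0$, and hence $|\partial f(X)|\ge2\rho>2k+1$.

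The cut $\partial_{G_r}(X)$ consists of two edges to $u$, the edges between $z_i$ and $Q^{i-1}$, and the edges between $z_{i+1}$ and $Q^{i+1}$. Thus, Lemma~\ref{lem:Q} gives $|\partial f(X)|\le2+2(k-1)=2k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\varphi=2+\frac2{\rho-1}=2+\frac4{r-2+\eta}$. By Lemmas~\ref{lem:load} and~\ref{lem:connectivity} and Theorem~\ref{theo:G}, the graph $G_r$ is $r$-edge-connected and has no circular $\varphi$-flow. All its degrees are odd.

As long as some vertex $v$ has degree at least $r+2$, lift two edges at $v$ according to Theorem~\ref{theo:Mader}. Afterwards $v$ has degree at least $r$, and every edge-cut other than the one around $v$ separates two vertices different from $v$. Hence, the three properties above are preserved. The process ends with an $r$-regular graph $G$.

Finally, as in \cite{Meredith}, replace the vertices of $G$ one by one by copies of $K_{r,r}$ with a vertex deleted. By Lemma~\ref{lem:replace}, we obtain an $r$-edge-connected $r$-regular graph, and it is simple. A circular $\varphi$-flow of this graph would give one of $G$ by contracting the copies.
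\end{proof}

\section{The edge-connectivity that forces a circular $(2+\eps)$-flow}\label{sec:threshold}

We first derive the upper bound that was stated in the introduction. Its substance is Theorem~\ref{theo:Jafari}. The reductions by lifting and contraction are standard, and we claim no novelty for them.

\begin{theo}\label{theo:upper}
For odd $r\ge3$, every $(r-1)$-edge-connected graph has a circular $(2+\frac4{r-2})$-flow.
\end{theo}

\begin{proof}
Let $G$ be $(r-1)$-edge-connected, and let $4G$ be obtained by replacing each edge by four parallel edges. We show that $4G$ has an orientation with
\begin{equation}\label{eq:orient}
d^+(v)-d^-(v)\equiv2r\,d_G(v)\pmod{4r}\qquad\text{for all }v\in V(G).
\end{equation}
This suffices. Indeed, if each edge of $4G$ carries $\frac14$ in its direction, then summing over the four copies of each edge gives an $\frac r2$-load of $G$, and Lemma~\ref{lem:load} applies.

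We use induction on $|V(G)|$. The statement is trivial for one vertex, so let $|V(G)|\ge2$.

{\bf Case 1}. Some vertex $v$ has degree $r-1$.

This degree is even. By Theorem~\ref{theo:Mader}, we can lift all edges at $v$ and delete $v$ to obtain an $(r-1)$-edge-connected graph $G'$. Orient $4G'$ by induction. Replace each copy of a new edge by a directed path through $v$, and orient the copies of each deleted pair of parallel edges as directed $2$-circuits. Then $d^+(v)=d^-(v)$, and $d^+-d^-$ is unchanged at all other vertices. Since lifting keeps the parities of the degrees, \eqref{eq:orient} holds.

{\bf Case 2}. All degrees are at least $r$.

Then $4G$ has at least $2r|V(G)|$ edges. Choose a minimal set $U\subseteq V(G)$ such that $|U|\ge2$ and $4G[U]$ has at least $2r(|U|-1)$ edges. By minimality, every partition of $U$ into $\ell\ge2$ parts has at least $2r(\ell-1)$ edges of $4G$ between different parts. By the tree packing theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}, this condition implies that $4G[U]$ has $2r$ edge-disjoint spanning trees.

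Contract $U$ to a single vertex and apply induction. This orients all edges of $4G$ that do not lie in $4G[U]$. For $v\in U$, let $c(v)$ be the outdegree minus the indegree of $v$ with respect to these edges. Each $c(v)$ is even. By \eqref{eq:orient} at the contracted vertex,
\[
\sum_{v\in U}\frac{c(v)}2\equiv r|\partial_G(U)|\equiv\sum_{v\in U}r\,d_G(v)\pmod{2r}.
\]
Let $\beta(v)=r\,d_G(v)-\frac{c(v)}2+2d_{G[U]}(v)$. Then $\sum_{v\in U}\beta(v)\equiv|E(4G[U])|\pmod{2r}$. By Theorem~\ref{theo:Jafari}, the graph $4G[U]$ has an orientation whose outdegrees are congruent to $\beta$ modulo $2r$. In the combined orientation, every $v\in U$ satisfies
\[
d^+(v)-d^-(v)\equiv c(v)+2\beta(v)-4d_{G[U]}(v)=2r\,d_G(v)\pmod{4r}.\qedhere
\]
\end{proof}

Theorems~\ref{theo:main} and~\ref{theo:upper} show that, for every odd $r\ge3$,
\[
2+\frac4{r-2+27r^{-1/3}}\le\Phi(r)\le\Phi(r-1)\le2+\frac4{r-2}.
\]
Corollary~\ref{cor:Phi} follows by expanding the two outer terms.

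\begin{proof}[Proof of Theorem \ref{theo:threshold}]
Let $r$ be the odd integer with $r-2<4/\eps\le r$. Then $\gamma(\eps)=4/\eps-(r-2)$ and $r+1=2\lceil\frac2\eps+\frac12\rceil$. Since $18\eps^{1/3}\le\gamma(\eps)\le2$, we have $\eps<1$ and thus $r\ge5$.

By Theorem~\ref{theo:upper}, applied to $r+2$, every $(r+1)$-edge-connected graph has a circular $(2+\frac4r)$-flow. As $\frac4r\le\eps$, we obtain $\lambda(\eps)\le r+1$.

For the reverse inequality, note that
\[
27r^{-1/3}\le27(\eps/4)^{1/3}<18\eps^{1/3}\le\gamma(\eps).
\]
Hence, $\eps<4/(r-2+27r^{-1/3})$. The $r$-edge-connected graph of Theorem~\ref{theo:main} therefore has no circular $(2+\eps)$-flow, and so $\lambda(\eps)=r+1$.

Finally, let $\eps=a/t$ with $t\ge5832a^4=18^3a^4$. Then $\gamma(\eps)$ is a positive multiple of $1/a$, and $18\eps^{1/3}\le1/a$. Thus, the first statement applies.
\end{proof}

\end{document}
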